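\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Past}{\Diamond^{-}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\cl}{\mathsf{closure}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\bt}{\mathsf{bot}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\pspace}{\textup{\textsc{PSpace}}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

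\title{The modal logics of discrete spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1980 Goldblatt proved that the Diodorean modal logic of Minkowski spacetime is S4.2 in every dimension, and he asked what happens when the coordinates are integers. We show that the logic is then not recursively axiomatizable if there is one space dimension, and that it is still S4.2 if there are two or more. We also treat the other standard model of discrete spacetime, the coordinatewise order on $\Z^n$. Its logic is \pspace-complete for $n=2$, even with a past modality, and it is not recursively axiomatizable for any $n\ge3$. This answers a question of Shapirovsky.
\end{abstract}

\maketitle

\section{Introduction}

Under the Diodorean reading of modalities, a statement is possible if it holds now or at some later moment. In relativistic physics, the moments later than an event are the points of its future light cone. The resulting modal logic has long been understood when the coordinates are real: Goldblatt \cite{Gol80} and, independently, Shehtman \cite{She83} identified it as S4.2. Goldblatt closed his paper with the problem of analysing the logic of \emph{discrete} spacetime, in which $\R$ is replaced by $\Z$.

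There are two standard ways of making spacetime discrete. The literal one takes the integer points of Minkowski spacetime with $d$ space dimensions, ordered by the round light cone. We call this frame $\M_d$. The other starts from the fact that the real Minkowski plane is a product of two lines, and it takes the \emph{grid} $\G_n$, that is, $\Z^n$ ordered coordinatewise. Shapirovsky \cite{Sha19} asked whether the logic of $\G_n$, for $n>1$, is decidable, or at least recursively axiomatizable.

In this paper, we settle decidability and recursive axiomatizability for both families in all dimensions. The two families behave in opposite ways:
\begin{center}
\medskip
\begin{tabular}{l|l|l}
 & two coordinates & three or more coordinates\\ \hline
Minkowski order & not recursively axiomatizable & exactly S4.2\\
 & (Theorem \ref{thm:plane}) & (Theorem \ref{thm:s42})\\ \hline
coordinatewise order & \pspace-complete, also with past & not recursively axiomatizable\\
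 & (Theorem \ref{thm:pspace}) & (Theorem \ref{thm:grids})
\end{tabular}
\medskip
\end{center}

Our starting point is the idea with which Montanari, Puppis, and Sala \cite{MPS15} decided Cone Logic over the rational plane. Requests along a cone-shaped direction change monotonically along every vertical line. A line can therefore be summarized by a short \emph{profile}, and a model becomes a one-dimensional family of profiles, which an ordinary temporal logic can describe. Their construction uses density to make room for witnesses. Over the integers we keep, together with each profile, the heights at which it changes, and we study the staircases that these heights draw. In $\G_2$ a formula can only compare heights, and this gives decidability. In $\M_1$ it can force a staircase to have unit steps, and so it can count. In $\G_3$ the staircase is a surface, which can carry a homotopy. In $\M_2$ the boundary of a request region need not have finitely many corners, and the shuffles used for dense models become available again.

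\step{Related work.}
Earlier results on discrete spacetime are surveyed in \cite{UU07}. Phillips \cite{Phi98} states that integral spacetimes of different dimensions have different Diodorean logics. This holds for the grids (Remark \ref{rem:branching}), whereas by Theorem \ref{thm:s42} it does not hold for the round cone. The strongest previous result we know of is Shapirovsky's theorem that every subframe of $(\N^n,\le)$ has a logic with the finite model property \cite{Sha19}. For the real plane, Hirsch and Reynolds \cite{HR18} proved that the logic with future and past modalities is \pspace-complete, and they named discrete products as a further case to be studied.

Two results on interval temporal logics are close to our planar theorems. The logic of the reflexive sub-interval and super-interval relations over finite linear orders is \pspace-complete \cite{MPHS10}. In Theorem \ref{thm:pspace} both axes are infinite, so one must also decide whether infinitely many profiles fit together in $\Z$. The logic of the \emph{irreflexive} sub-interval relation over discrete orders is undecidable, as shown by Marcinkowski and Michaliszyn \cite{MM14}. We borrow their way of measuring distances with a sliding window (Lemma \ref{lem:window}). The new point is that in $\M_1$ a \emph{reflexive} modality can build the window. Finally, Medvedev's logic, whose frames are Boolean cubes without their top, was recently proved undecidable (see \cite{AK26}). There the dimension is unbounded, while here it is fixed.

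\step{Structure of the paper.}
Section \ref{sec:logic} defines the frames, and Section \ref{sec:machinery} develops two finite descriptions of the regions where requests hold. Section \ref{sec:pspace} gives the decision procedure for $\G_2$. Sections \ref{sec:plane} and \ref{sec:grids} prove the negative results for $\M_1$ and for the higher-dimensional grids. Section \ref{sec:s42} deals with $\M_d$ for $d\ge2$, and Section \ref{sec:conclusions} lists some remaining questions.

\section{The frames and their logics}\label{sec:logic}

For $d\ge1$, the frame $\M_d$ is the set $\Z^{1+d}$, where $p\le q$ if the difference $q-p=(t,x_1,\dots,x_d)$ satisfies
$$t\ \ge\ \sqrt{x_1^2+\dots+x_d^2}.$$
The frame $\G_n$ is the set $\Z^n$, where $p\le q$ if $p_i\le q_i$ for all $i$. In $\G_n$ we write $e_i$ for the $i$-th unit vector and $p\wedge q$ for the coordinatewise minimum. We take $0\in\N$.

\emph{Tense formulas} are given by the grammar
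$$\varphi\ ::=\ a\ \mid\ \neg\varphi\ \mid\ \varphi\vee\varphi\ \mid\ \Diamond\varphi\ \mid\ \Past\varphi,$$
where $a$ ranges over proposition letters. A model labels each point of a frame with a set of letters. The formula $\Diamond\alpha$ holds at $p$ if $\alpha$ holds at some $q\ge p$, and $\Past\alpha$ holds at $p$ if $\alpha$ holds at some $q\le p$. We write $\Box$ for $\neg\Diamond\neg$. A \emph{modal formula} is a formula without $\Past$. The \emph{Diodorean logic} $\Log(F)$ of a frame $F$ is the set of modal formulas that hold at all points of all models on $F$.

\begin{rem}\label{rem:cones}
Translations are automorphisms of our frames. Hence a modal formula is satisfiable in one of them if and only if it is satisfiable at the origin of the subframe $\{p:p\ge0\}$. For $\G_n$ this subframe is $\N^n$, the frame studied in \cite{Sha19}. For $\M_1$, the map $(t,x)\mapsto(t+x,t-x)$ identifies it with the set
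$$E=\{(u,v)\in\N^2: u+v\text{ is even}\}$$
of \emph{even points}, ordered coordinatewise. Thus $\M_1$ is a checkerboard inside $\G_2$.
\end{rem}

\begin{exa}\label{ex:theta}
For $k\ge2$, let $\theta_k$ be the following formula, where indices range over $1,\dots,k$:
$$\bigwedge_i\Diamond a_i\ \wedge\ \Box\bigwedge_{i\ne j}(a_i\to\neg\Diamond a_j)\ \wedge\ \Box\bigwedge_{i\ne j}\Bigl(\Diamond a_i\wedge\Diamond a_j\to\bigwedge_l\Diamond a_l\Bigr).$$
Over the real plane, $\theta_3$ forces a dense shuffle of the three letters \cite{HM20}. Over $E$, it is satisfied by putting them at $(0,2)$, $(1,1)$, and $(2,0)$, because the points $(0,1)$ and $(1,0)$ are missing. We will see that it is not satisfiable over $\G_2$.
\end{exa}

\section{Basic machinery: atoms, profiles, and arrangements}\label{sec:machinery}

The region where a request $\Diamond\alpha$ holds is downward closed. We describe such regions first column by column, and then through their corners.

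\subsection{Columns and profiles}

Fix a tense formula $\varphi$. Let $\cl(\varphi)$ consist of its subformulas and their negations, with $\neg\neg\alpha$ read as $\alpha$, and let $m=|\cl(\varphi)|$. An \emph{atom} is a subset of $\cl(\varphi)$ that contains exactly one formula of each pair $\alpha,\neg\alpha$, and contains a disjunction of the closure exactly when it contains one of the disjuncts.

A \emph{column} is a map $\lambda$ from $\Z$ to atoms. For $\alpha\in\cl(\varphi)$ we put
$$\tp_\alpha(\lambda)=\sup\{y+1:\alpha\in\lambda(y)\},\qquad \bt_\alpha(\lambda)=\inf\{y:\alpha\in\lambda(y)\}.$$
These values lie in $\overline\Z=\Z\cup\{\pm\infty\}$, with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. Two columns are \emph{equivalent} if they agree on all these values. The next lemma shows that equivalent columns are interchangeable.

\begin{lem}\label{lem:columns}
The formula $\varphi$ is satisfiable over $\G_2$ if and only if there are columns $(\lambda_x)_{x\in\Z}$ such that, for all $x\in\Z$ and all formulas $\Diamond\alpha$ and $\Past\beta$ in $\cl(\varphi)$,
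\begin{description}
\item[(C1)] $\tp_\varphi(\lambda_0)\ne-\infty$;
\item[(C2)] $\tp_{\Diamond\alpha}(\lambda_x)=\bt_{\neg\Diamond\alpha}(\lambda_x)=\sup_{x'\ge x}\tp_\alpha(\lambda_{x'})$;
\item[(C3)] $\bt_{\Past\beta}(\lambda_x)=\tp_{\neg\Past\beta}(\lambda_x)=\inf_{x'\le x}\bt_\beta(\lambda_{x'})$.
\end{description}
\end{lem}

\begin{proof}
Let $s$ be the supremum in C2. The condition says that $\Diamond\alpha\in\lambda_x(y)$ if and only if $y<s$. Moreover, $y<s$ if and only if $\alpha\in\lambda_{x'}(y')$ for some $(x',y')\ge(x,y)$. So C2 is the semantic clause for $\Diamond$, and likewise C3 is the clause for $\Past$.

If $\varphi$ holds at the origin of a model, let $\lambda_x(y)$ be the set of formulas of the closure that are true at $(x,y)$. Then C1--C3 hold. Conversely, given the columns, label $(x,y)$ with the letters in $\lambda_x(y)$. By induction on formulas, $\lambda_x(y)$ is the set of formulas of the closure that are true at $(x,y)$, and C1 gives a point satisfying $\varphi$.
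\end{proof}

We now adapt the profiles of \cite{MPS15} by attaching integer heights to them.

\begin{defi}\label{def:profile}
A \emph{profile} is a sequence $C^-,A_1,\dots,A_k,C^+$, with $1\le k\le4m$, where the $A_j$ are atoms and $C^-,C^+$ are non-empty sets of at most $m$ atoms. We require every formula that occurs in an atom of $C^-\cup C^+$ to occur in some $A_j$. A \emph{placed profile} is a profile together with integers $y_0<\dots<y_k$. It \emph{induces} the column that has value $A_j$ on $[y_{j-1},y_j)$, cycles through $C^-$ below $y_0$, and cycles through $C^+$ from $y_k$ on.
\end{defi}

The values of the induced column can be read off the placed profile. We have $\tp_\alpha=+\infty$ if $\alpha$ occurs in $C^+$. Otherwise, $\tp_\alpha=y_j$ for the last $j$ with $\alpha\in A_j$, and $\tp_\alpha=-\infty$ if there is no such $j$. Symmetrically, $\bt_\alpha=-\infty$ if $\alpha$ occurs in $C^-$. Otherwise, $\bt_\alpha=y_{j-1}$ for the first $j$ with $\alpha\in A_j$, and $\bt_\alpha=+\infty$ if there is none.

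\begin{lem}\label{lem:profile}
Every column is equivalent to a column induced by a placed profile.
\end{lem}

\begin{proof}
For each formula that occurs in the column, mark its greatest and its least position, as far as they exist. If neither exists, mark any one of its positions. This gives between $1$ and $2m$ marked positions, called \emph{pivots}. Keep the atoms at the pivots. Fill each non-empty gap between consecutive pivots with a single atom that occurred in that gap. For each formula that occurs above the last pivot, choose an atom that contains it and occurs there, and let $C^+$ be the set of chosen atoms. Define $C^-$ symmetrically. The result is a placed profile.

If $\alpha$ had a greatest position, this position is a pivot, and the atoms now above it all occurred above it before. If the positions of $\alpha$ were unbounded above, then $\alpha$ occurs in $C^+$. If $\alpha$ did not occur, it still does not. In all cases $\tp_\alpha$ is unchanged, and the same argument applies to $\bt_\alpha$.
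\end{proof}

\subsection{Arrangements of corners}

For the lower bounds we only need formulas that constrain which sets of requests may occur.

\begin{defi}\label{def:arrangement}
A \emph{specification} $\cS$ consists of a finite set of \emph{colours}, partitioned into \emph{layers}, and two families of sets of colours, called \emph{initial} and \emph{legal}. The empty set must be legal.

An \emph{arrangement} in $\N^n$ is a finite set of \emph{corners}, each with a position in $\N^n$ and a colour, such that distinct corners of the same layer have incomparable positions. A point $p\in\Z^n$ \emph{sees} the corners $g\ge p$, and $\view(p)$ is the set of their colours. The arrangement \emph{realizes} $\cS$ over $W\subseteq\N^n$ if $\view(0)$ is initial and $\view(p)$ is legal for every $p\in W$.
\end{defi}

We use colours as proposition letters. For a set $T$ of colours, let $\chi_T=\bigwedge_{c\in T}\Diamond c\wedge\bigwedge_{c\notin T}\neg\Diamond c$, and put
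$$\varphi_\cS\ =\ \bigvee_{T\text{ initial}}\chi_T\ \wedge\ \Box\bigvee_{T\text{ legal}}\chi_T\ \wedge\ \Box\bigwedge_{\substack{c\ne c'\\ \text{in the same layer}}}(c\to\neg\Diamond c').$$

\begin{lem}\label{lem:arrangement}
Let $0\in W\subseteq\N^n$.
\begin{enumerate}
\item If an arrangement with all corners in $W$ realizes $\cS$ over $W$, then $\varphi_\cS$ is satisfiable at the origin of $(W,\le)$.
\item If $\varphi_\cS$ is satisfiable at the origin of $(W,\le)$, then some arrangement realizes $\cS$ over $W$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), label the position of each corner with its colour.

For (2), let $D_c$ be the set of points of $\N^n$ that lie below some $c$-labelled point. By Dickson's lemma, each set $\N^n\setminus D_c$ has finitely many minimal elements. Let $N$ bound all their coordinates, and let $\bar p=p\wedge(N,\dots,N)$. Then $p\in D_c$ if and only if $\bar p\in D_c$. Take as corners of colour $c$ the maximal elements of $D_c\cap[0,N]^n$. By maximality, each of them is $\bar q$ for some $c$-labelled point $q$. If it lay below a corner of another colour $c'$ of the same layer, we would have $q\in D_{c'}$, against the last conjunct of $\varphi_\cS$. So the corners form an arrangement. The view of $p\in W$ is $\{c:p\in D_c\}$ if $p\in[0,N]^n$, and it is empty otherwise. Hence the arrangement realizes $\cS$.
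\end{proof}

\begin{rem}\label{rem:branching}
The formula $\theta_k$ of Example \ref{ex:theta} is equivalent to $\varphi_\cS$ for one layer of $k$ colours, where the full set is initial and the sets of size $0$, $1$, and $k$ are legal. In a realization over $\N^n$, a maximal point with full view has $n$ immediate successors. Each of them sees at most one colour, and together they see all colours, so $k\le n$. Conversely, if $k\le n$, we can put $a_i$ at $e_i$. Thus $\theta_k$ is satisfiable over $\G_n$ exactly when $k\le n$.
\end{rem}

\section{Reducing the square grid to constraint LTL}\label{sec:pspace}

By Lemmas \ref{lem:columns} and \ref{lem:profile}, we have to decide whether some sequence of placed profiles satisfies C1--C3. We do so with \emph{constraint LTL} over $(\Z,<,=)$. This is linear temporal logic interpreted over $\omega$-sequences of assignments of integers to variables, whose atomic formulas compare, by $<$ or $=$, the current or next values of two variables. Demri and D'Souza \cite{DD07} proved that its satisfiability problem is in \pspace.

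We first turn the suprema of C2 into a local condition and a fairness condition.

\begin{lem}\label{lem:sup}
Let $f,h:\Z\to\overline\Z$. We have $f(x)=\sup_{x'\ge x}h(x')$ for all $x$ if and only if the following hold:
\begin{description}
\item[(F1)] $f(x)=\max\bigl(h(x),f(x+1)\bigr)$ for all $x\in\Z$;
\item[(F2)] either $f(x)=h(x)$ for infinitely many $x\in\N$, or there is a non-decreasing $r:\N\to\Z$ such that $r(x)<r(x+1)\le h(x)$ for infinitely many $x$.
\end{description}
\end{lem}

\begin{proof}
The second alternative of F2 is equivalent to $\limsup_{x\to+\infty}h(x)=+\infty$. Indeed, any such $r$ tends to $+\infty$. In the other direction, start from $r(0)=0$ and increase $r$ by one whenever $r(x)<h(x)$.

Suppose that $f$ is the supremum. Then F1 is clear. If the second alternative fails, then for every large $x$ the supremum $f(x)$ is attained at some $x'\ge x$, and there $f(x')=h(x')$.

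Conversely, F1 gives $f(x)=\max\bigl(h(x),\dots,h(x'-1),f(x')\bigr)$ for all $x'>x$. So $f(x)$ is at least the supremum. Under the first alternative, equality follows by choosing $x'$ with $f(x')=h(x')$. Under the second, the supremum is $+\infty$.
\end{proof}

\begin{thm}\label{thm:pspace}
Satisfiability of tense formulas over $\G_2$ is \pspace-complete, and so is satisfiability of modal formulas.
\end{thm}

\begin{proof}
We prove membership for tense formulas and hardness for modal formulas.

\step{The upper bound.}
We construct a formula of constraint LTL whose models describe, at time $i$, placed profiles for the two columns $i$ and $-i$. The two are required to coincide at time $0$. A bit is represented by the equality of two dedicated variables, and an element of $\overline\Z$ by a variable and two bits. A placed profile then takes $O(m^2)$ bits and $4m+1$ further variables, and Definition \ref{def:profile} is a Boolean condition of polynomial size on them. We also store all values $\tp_\alpha$ and $\bt_\alpha$ of the two columns, and we tie them to the placed profiles by the rules that follow that definition.

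Condition C1 and the first equalities of C2 and C3 concern one column at a time. For the second equality of C2, we apply Lemma \ref{lem:sup} with $f(x)=\tp_{\Diamond\alpha}(\lambda_x)$ and $h(x)=\tp_\alpha(\lambda_x)$. Condition F1 compares values at consecutive times, both for the columns $i,i+1$ and for the columns $-i-1,-i$. Condition F2 is expressed with the operators ``always'' and ``infinitely often'' and one new variable for $r$. The second equality of C3 is obtained by reversing both axes. The resulting formula is computable in polynomial time, and it is satisfiable exactly when $\varphi$ is satisfiable over $\G_2$.

\step{The lower bound.}
Ladner's reduction \cite{Lad77} (see also \cite[Section 6.7]{BRV01}) maps a quantified Boolean formula $Q$, in polynomial time, to a modal formula $\psi_Q$ with two properties. If $Q$ is true, then $\psi_Q$ is satisfiable in a finite tree ordered by the reflexive ancestor relation. If $\psi_Q$ is satisfiable in any preorder, then $Q$ is true. Every finite tree order embeds in $\G_2$: send a node to its ranks in the left-to-right and right-to-left preorder traversals. Now take a fresh letter $e$, replace every $\Diamond\alpha$ in $\psi_Q$ by $\Diamond(e\wedge\alpha)$, and add the conjunct $e$. The new formula is satisfiable over $\G_2$ exactly when $\psi_Q$ is satisfiable in a subframe of $\G_2$, that is, exactly when $Q$ is true.
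\end{proof}

\section{From the Minkowski plane to counter machines}\label{sec:plane}

The previous proof never needs to know whether two heights are consecutive. On the checkerboard $E$ of Remark \ref{rem:cones}, a formula can force them to be.

\subsection{Staircases with unit steps}

\begin{lem}\label{lem:line}
Let $g_i=(u_i,v_i)$, for $0\le i\le N$, be the corners of one layer of an arrangement in $\N^2$, with $u_0<\dots<u_N$. Suppose that they carry at least two colours and that no point of $E$ sees exactly two colours of this layer. Then:
\begin{enumerate}
\item $N$ is even and positive, and any three consecutive corners have distinct colours;
\item a point $(u,v)\in\N^2$ with $u+v\le N$ sees, in this layer, exactly $g_u,\dots,g_{N-v}$;
\item a point $(u,v)$ with $u,v\ge1$ and $u+v>N$ sees no corner of this layer.
\end{enumerate}
\end{lem}

\begin{proof}
We have $v_0>\dots>v_N$. Put $u_{-1}=v_{N+1}=-1$, and call an index $0\le i<N$ a \emph{change} if $g_i$ and $g_{i+1}$ differ in colour. The points of $\N^2$ that see exactly $g_i$ and $g_{i+1}$ form the non-empty rectangle $(u_{i-1},u_i]\times(v_{i+2},v_{i+1}]$. If $i$ is a change, this rectangle avoids $E$, so it consists of a single odd point:
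\begin{equation}\label{eq:unit}
u_i=u_{i-1}+1,\qquad v_{i+1}=v_{i+2}+1,\qquad u_i+v_{i+1}\text{ is odd}.
\end{equation}
If moreover $i>0$, then $(u_{i-1},v_{i+1})$ is even and sees exactly $g_{i-1},g_i,g_{i+1}$. These corners carry at least two colours, hence three, and so $i-1$ is a change. Symmetrically, $i+1$ is a change if $i+1<N$.

Since there is a change, every index is one. Thus any three consecutive corners have distinct colours, and \eqref{eq:unit} gives $u_i=i$ for $i<N$ and $v_i=N-i$ for $i>0$. It also shows that $u_0+v_1=N-1$ is odd. Together with $u_N\ge N$ and $v_0\ge N$, these equalities yield (2) and (3).
\end{proof}

One such layer can carry a word. The points of a second layer below it then see all factors of some fixed length.

\subsection{Sliding windows}

An instance of the \emph{window problem} consists of a non-deterministic finite automaton and a family $\cW$ of non-empty sets of letters. A \emph{solution} is an accepted word $w$ of odd length at least $5$, together with an odd number $1\le\ell<|w|$, such that the set of letters of every factor of length $\ell$ belongs to $\cW$. We call these factors \emph{windows}. The following lemma is a version of the technique of \cite{MM14}.

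\begin{lem}\label{lem:window}
The halting problem is many-one reducible to the window problem.
\end{lem}

\begin{proof}
We use two-counter machines started with both counters at zero \cite{Min67}. A transition may test counters for being zero or non-zero, and it changes each counter by at most one. We give the halting state an idle loop.

The automaton accepts the words $B_0B_1\cdots B_h$ made of blocks of the following kind. All letters of $B_s$ record the same transition $\tau_s$ and the same \emph{phase}. The phases of the successive blocks are $0,1,2,1,2,\dots$. Letters may also carry marks. The first letter of a block, and no other, is marked $\mathit{start}$. For $k=1,2$, exactly one letter of each block is marked $\mathit{in}_k$, and exactly one is marked $\mathit{out}_k$. We read the distance of a mark from the start of its block as a value of counter $k$, and we require that:
\begin{itemize}
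\item $\tau_0\cdots\tau_h$ is a path from the initial state to the halting state;
\item the $\mathit{in}$-values of $B_0$ are zero;
\item the $\mathit{in}$-values of $B_s$ pass the tests of $\tau_s$, and $\tau_s$ turns them into the $\mathit{out}$-values of $B_s$.
\end{itemize}
These conditions are regular, because $\mathit{in}_k$ and $\mathit{out}_k$ are at distance at most one.

A set of letters belongs to $\cW$ if $\mathit{start}$ occurs in it with exactly one phase $\pi$ and, in case $\pi\ne0$, exactly one of the following holds for each $k$: the mark $\mathit{in}_k$ occurs with phase $\pi$, or the mark $\mathit{out}_k$ occurs with a phase other than $\pi$.

Suppose that the machine halts. Pad its run to an odd number of transitions, at least three, and encode it by blocks of a common odd length $\ell\ge3$ that exceeds all counter values. Each window contains exactly one start. If this is the start of $B_{s+1}$, the window lies within $B_sB_{s+1}$. It then contains exactly one of the marks $\mathit{out}_k$ of $B_s$ and $\mathit{in}_k$ of $B_{s+1}$, since they are at distance $\ell$. So we have a solution.

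Conversely, consider a solution. Two consecutive starts cannot be at distance less than $\ell$, or some window would contain both. They cannot be at distance more than $\ell$, or some window would lie strictly between them. Hence all blocks but the last have length $\ell$, and a window that contains the start of $B_{s+1}$ lies within $B_sB_{s+1}$. Let $x$ be the position of $\mathit{out}_k$ in $B_s$, and let $y$ be that of $\mathit{in}_k$ in $B_{s+1}$. If $y-x<\ell$, some window contains both, and hence also the start of $B_{s+1}$. If $y-x>\ell$, the window that begins at $x+1$ contains this start and neither mark. Both cases are excluded by $\cW$, so $y=x+\ell$. The $\mathit{out}$-values of $B_s$ are thus the $\mathit{in}$-values of $B_{s+1}$, and the word encodes a halting run.
\end{proof}

\begin{thm}\label{thm:plane}
The logic $\Log(\M_1)$ is not recursively enumerable. In particular, it is undecidable and has no recursive axiomatization.
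\end{thm}

\begin{proof}
We turn an instance of the window problem into a specification $\cS$ such that $\varphi_\cS$ is satisfiable over $\M_1$ exactly when the instance has a solution. By Lemma \ref{lem:window}, this reduces non-halting to validity.

\step{The specification.}
There are two layers. The \emph{lower} colours are the residues modulo $3$. An \emph{upper} colour consists of a transition of the automaton, a residue modulo $6$, and one of the tags \emph{first}, \emph{inner}, \emph{last}. A transition tagged first must leave an initial state, and a transition tagged last must enter a final state. For upper colours, we write $c\to c'$ if the transition of $c$ ends where that of $c'$ begins, the residue of $c'$ is that of $c$ plus one, $c$ is not tagged last, and $c'$ is not tagged first.

A set of colours is initial if it has at least two lower colours and at least five upper colours, among them one tagged first and one tagged last. It is legal if it satisfies the following conditions:
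\begin{description}
\item[(W1)] the number of upper colours is neither $2$ nor $4$, and the number of lower colours is not $2$;
\item[(W2)] if there are exactly $3$ or exactly $5$ upper colours, they can be listed as a $\to$-path;
\item[(W3)] if there is exactly one lower colour, the set of letters read by the upper colours belongs to $\cW$.
\end{description}

\step{From solutions to models.}
Given $w$ and $\ell$, put $N=|w|-1$ and $N'=|w|-\ell$. Both numbers are even and positive. For $0\le i\le N$, put at $(i,N-i)$ an upper corner with the $i$-th transition of an accepting run, the residue of $i$, and the appropriate tag. For $0\le i\le N'$, put at $(i,N'-i)$ a lower corner with the residue of $i$. In each layer, an even point sees either nothing or an odd number of consecutive corners. This gives W1 and W2. The even points that see exactly one lower colour are the lower corners, and each of them sees a window. This gives W3. The view of the origin is initial, so Lemma \ref{lem:arrangement}(1) applies.

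\step{From models to solutions.}
By Lemma \ref{lem:arrangement}(2), some arrangement realizes $\cS$ over $E$. Lemma \ref{lem:line} applies to both layers. Let them have $N+1\ge5$ and $N'+1\ge3$ corners, respectively. Any three, and any five, consecutive upper corners are exactly the upper corners seen by some even point.

Some four consecutive upper corners have distinct colours, since otherwise the colours would repeat with period three. By W1, five consecutive corners that include four distinct colours have five distinct colours. Moving one step at a time, we find that any five consecutive upper corners have distinct colours.

Consider five consecutive upper corners. By W2 their colours can be listed as $c_0\to\dots\to c_4$, and the residues exclude any other arrow between these colours. The three triples of consecutive corners are distinct and form paths. Hence they are $\{c_0,c_1,c_2\}$, $\{c_1,c_2,c_3\}$, and $\{c_2,c_3,c_4\}$ in some order. The first and the last triple share only one colour, so the five corners carry $c_0,\dots,c_4$ in this order or in the reverse order. Since $\to$ is asymmetric, overlapping groups of five have the same direction. The whole upper layer, read in one of the two directions, is therefore a $\to$-path. The tags first and last both occur, and they can only occur at its ends. So the layer spells an accepting run on a word $w$ of odd length $N+1$.

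For $0\le i\le N'$, the even point $(i,N'-i)$ sees exactly one lower corner. By W3 it also sees an upper corner. Taking $i=1$, we get $N'\le N$ from Lemma \ref{lem:line}(3). By Lemma \ref{lem:line}(2), the point $(i,N'-i)$ sees the upper corners with indices $i,\dots,i+N-N'$. Hence W3 shows that $w$ and $\ell=N-N'+1$ form a solution.
\end{proof}

\section{From higher-dimensional grids to simplicial complexes}\label{sec:grids}

In three dimensions, the boundary of a request region is a staircase surface. It is classical that such surfaces carry planar triangulations \cite[Chapter 3]{MS05}. We use the surface to draw a disc in a simplicial complex.

An instance of the \emph{triangle problem} is a finite simplicial complex $K$ with three vertices $a_1,a_2,a_3$ that are pairwise joined by edges. The instance is \emph{positive} if the loop formed by these edges is null-homotopic. The negative instances are not recursively enumerable. To see this, take a finitely presented group with an undecidable word problem, which exists by the Novikov--Boone theorem, and a finite complex with this fundamental group \cite[Chapters 11 and 12]{Rot95}. Given a word, attach a triangulated annulus whose one boundary runs along the word and whose other boundary is a new triangle. The instance is negative exactly when the word is non-trivial. As the trivial words are recursively enumerable, the non-trivial ones are not.

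Fix $n\ge3$ and an instance. We define a specification $\cS$ with one layer. Every colour has a set of \emph{flags} in $\{1,\dots,n\}$, and flag $i$ is meant to say that the $i$-th coordinate is zero. An \emph{ordinary} colour is a triple $(v,\gamma,J)$, where $v$ is a vertex of $K$, $\gamma\in(\Z/5)^3$, and $J\supseteq\{4,\dots,n\}$ is the set of flags. For each flag $i\le3$, we require that $v\in\{a_1,a_2,a_3\}\setminus\{a_i\}$. We single out $n$ \emph{apex} colours $c_1,\dots,c_n$, where $c_i$ has all flags except $i$. For $i\le3$, the colour $c_i$ is the ordinary colour with these flags, vertex $a_i$, and $\gamma=0$. The colours $c_4,\dots,c_n$ are new, and they are the only colours that are not ordinary.

A set $T$ of colours is initial if it contains all apex colours. Writing $T^\circ$ for the set of its ordinary colours, we declare $T$ legal if it satisfies the following conditions:
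\begin{description}
\item[(L1)] $|T^\circ|\notin\{2,4,5,11,12,13,14\}$;
\item[(L2)] if $1\le|T^\circ|\le10$, the vertices of the colours in $T^\circ$ span a simplex of $K$;
\item[(L3)] for $i\le3$, if exactly one colour of $T^\circ$ has flag $i$, then $|T^\circ|=1$;
\item[(L4)] for $i\le n$, if $T$ contains $c_i$ and a colour with flag $i$, then $T$ is initial.
\end{description}

\begin{prop}[completeness]\label{prop:complete}
If the instance is positive, some arrangement realizes $\cS$ over $\N^n$.
\end{prop}

\begin{proof}
Let $\Delta=\{x\in\R^3_{\ge0}:x_1+x_2+x_3=1\}$. There is a continuous map $f:\Delta\to|K|$ with $f(x)=\sum_ix_ia_i$ on the boundary of $\Delta$. The open stars of the vertices cover $|K|$. By Lebesgue's number lemma, a large multiple $N$ of $5$ has the following property. For every $g\in\N^3$ with coordinate sum $N$, there is a vertex $v(g)$ whose open star contains $f(x)$ whenever $\|x-g/N\|_\infty\le3/N$. If $g_i=0$, then $f(g/N)$ lies on the edge opposite to $a_i$, and so $v(g)$ is an endpoint of that edge.

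Pad each such $g$ with zeros to a point of $\N^n$, and make it a corner with vertex $v(g)$, with $\gamma=(g_1,g_2,g_3)\bmod5$, and with flags $\{i:g_i=0\}$. For $i\le3$, the corner $Ne_i$ gets the colour $c_i$. For $i\ge4$, put a corner of colour $c_i$ at $e_i$. This is an arrangement, and $\view(0)$ is initial.

The ordinary corners seen by a point $p\in\N^n$ form a triangular array with some number $k\ge0$ of corners on each side. If $k\le5$, they have $k(k+1)/2$ distinct colours, and if $k>5$, they have at least $15$. This proves L1. If they have between $1$ and $10$ colours, then $k\le4$ and their coordinates differ by at most $3$. The stars of their vertices then have a common point, which proves L2. If one of them has flag $i\le3$, then $p_i=0$ and a whole side of the array has flag $i$. This side carries at least two colours unless $k=1$, which proves L3. Finally, $c_i$ occurs only on the $i$-th axis, and the corners with flag $i$ have $i$-th coordinate zero. Only the origin sees both, which proves L4.
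\end{proof}

\begin{prop}[soundness]\label{prop:sound}
If some arrangement realizes $\cS$ over $\N^n$, the instance is positive.
\end{prop}

\begin{proof}
We normalize the arrangement, examine the views along its surface, and then map this surface into $K$.

\step{Normalization.}
Let $r\in\N^n$ be a maximal point with an initial view. There is no corner at $r$, since a corner sees only itself. Hence each $c_i$ belongs to $\view(r+e_{\sigma(i)})$ for some index $\sigma(i)$. By maximality and L4, this view contains no colour with flag $i$. In particular it contains no other apex colour, so $\sigma$ is a permutation. Discard the corners that are not above $r$, translate $r$ to the origin, and permute the axes according to $\sigma$. Now every corner with flag $i$ has $i$-th coordinate zero.

The ordinary corners therefore lie in $\N^3$, and from now on we keep only those. The colours $c_1,c_2,c_3$ still occur. The view of every $p\in\Z^3$ satisfies L1--L3, because replacing negative coordinates by zero does not change a view.

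\begin{clm}\label{clm:small}
Let $(s,t)$ be one of $(0,1)$, $(1,3)$, $(3,10)$. If $|\view(p+e_i)|\le s$, then $|\view(p)|\le t$.
\end{clm}

Let $g^1,\dots,g^l$ be the corners above $p$ whose $i$-th coordinate equals $p_i$. If $l=0$, the two views coincide. Otherwise these corners form an antichain in a plane, and we list them in the order of one of the other coordinates. Consider the decreasing sequence of points
$$g^1,\quad g^1\wedge g^2,\quad\dots,\quad g^1\wedge g^l,\quad p.$$
The first point sees one colour. Each step reveals at most one more corner $g^j$, and otherwise only corners above $p+e_i$. So each step adds at most $s+1$ colours. By L1, no view has a size in $\{t+1,\dots,t+s+1\}$. The size therefore never exceeds $t$, which proves the claim.

\begin{clm}\label{clm:flag}
If $\view(p)\ne\emptyset$ and $p_i\le0$, then $\view(p)$ contains a colour with flag $i$.
\end{clm}

By symmetry, let $i=3$. Distinct corners have distinct projections on the first two coordinates. Call a corner \emph{outer} if its projection is maximal, and list the outer corners by their first coordinate. A corner with flag $3$ has third coordinate zero, so it is outer, as the corners form an antichain. Some corner has flag $3$, because $c_1$ occurs. If some outer corner lacked this flag, the list would contain two neighbours $g,g'$ of which only $g$ has it. The point $g\wedge g'$ sees no other outer corner, so its view would violate L3. Thus all outer corners have flag $3$. The projection of $p$ lies below that of an outer corner, and $p_3\le0$, so $p$ sees this corner. This proves the claim.

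\step{The surface.}
Put $\one=(1,1,1)$ and
$$R=\{p\in\Z^3:\view(p)\ne\emptyset\text{ and }\view(p+\one)=\emptyset\}.$$
For $p\in R$, three applications of Claim \ref{clm:small} give $|\view(p)|\le10$. By L2, the vertices of the colours in $\view(p)$ span a simplex.

Every line $p+\Z\one$ meets $R$ exactly once. We may thus identify $R$ with the vertex set $\Z^3/\Z\one$ of the regular triangulation of the plane $\R^3/\R\one$, in which neighbours differ by some $\pm e_i$. If $p\in R$, then the point of $R$ on the line through $p+e_i$ is either $p+e_i$ or $p+e_i-\one$. Both are comparable with $p$. So the three vertices of any triangle form a chain in $R$, and the view of the least one includes the other two views.

For each $p\in R$, choose a colour in $\view(p)$, and let $\kappa(p)$ be its vertex. If $p_i$ is the only negative coordinate of $p$, we choose a colour with flag $i$, as Claim \ref{clm:flag} allows. By the previous two paragraphs, $\kappa$ is a simplicial map from the triangulated plane to $K$.

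\step{The loop.}
Let $M_i$ be the largest $i$-th coordinate of a corner, and put
$$o_1=(M_1,-1,-1),\qquad o_2=(-1,M_2,-1),\qquad o_3=(-1,-1,M_3).$$
These points belong to $R$. Since $\view(o_i+e_i)$ is empty, $o_i$ sees a single colour by Claim \ref{clm:small}. By Claim \ref{clm:flag}, this colour has both flags in $\{1,2,3\}\setminus\{i\}$. Hence $\kappa(o_i)=a_i$.

We walk from $o_2$ as follows: from $p$, go to $p+e_1$ if its view is non-empty, and to $p-e_2$ otherwise. Changing a third coordinate from $-1$ to $0$ does not affect views, so both kinds of step stay in $R$. The first step is in direction $e_1$, and when the second coordinate reaches $-1$, the walk is at $o_1$. At all intermediate points only the third coordinate is negative. So $\kappa$ maps the walk to a path from $a_2$ to $a_1$ inside the edge $a_1a_2$. Similar walks join the other two pairs of points $o_i$. Together they form a loop in the plane whose image is homotopic to the loop through $a_1,a_2,a_3$. The plane is simply connected, so this loop is null-homotopic.
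\end{proof}

By Remark \ref{rem:cones}, Lemma \ref{lem:arrangement}, and the two propositions, $\neg\varphi_\cS$ is valid over $\G_n$ exactly when the instance is negative. We have proved the following.

\begin{thm}\label{thm:grids}
For every $n\ge3$, the logic $\Log(\G_n)=\Log(\N^n,\le)$ is not recursively enumerable. In particular, it is undecidable and has no recursive axiomatization.
\end{thm}

\section{Higher-dimensional Minkowski spacetime and real intervals}\label{sec:s42}

Both negative results rest on Dickson's lemma, which fails for the round cone when $d\ge2$. We exploit the infinitely many light rays with integer directions to represent lattice points by real intervals. On the real line we can then use a shuffle. The next lemma is a form of the Cantor-set construction from the topological completeness of S4 \cite{MT44,ABB03}, with some care for irrational points. In a poset, we write ${\uparrow}w$ for the set of elements greater than or equal to $w$.

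\begin{lem}\label{lem:shuffle}
Let $w$ be an element of a finite poset, and let $I$ be a non-empty bounded open real interval. There is a surjection $f:I\to{\uparrow}w$ such that:
\begin{enumerate}
\item for every non-empty open interval $J\subseteq I$, there is $w'$ with $f(J)=f(J\setminus\Q)={\uparrow}w'$;
\item every $s\in I$ lies in an open interval $J\subseteq I$ with $f(J)={\uparrow}f(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|{\uparrow}w|$. If $w$ is maximal, take $f$ constant. Otherwise, let $w_0,\dots,w_{k-1}$ be the elements strictly above $w$. Construct the middle-thirds Cantor set $Z$ on the closure of $I$, and let $f$ have value $w$ on $Z\cap I$. On each interval removed at stage $j$, use the map that the induction hypothesis provides for $w_{j\bmod k}$.

An open interval $J\subseteq I$ that meets $Z$ contains uncountably many points of $Z$, and it contains removed intervals of all sufficiently late stages. Hence $f(J)=f(J\setminus\Q)={\uparrow}w$. Any other open subinterval lies within one removed interval, where the induction hypothesis applies. Both properties follow.
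\end{proof}

\begin{thm}\label{thm:s42}
For every $d\ge2$, the logic $\Log(\M_d)$ is \textup{S4.2}.
\end{thm}

\begin{proof}
The frame $\M_d$ is a directed partial order, so it validates S4.2. Conversely, every modal formula outside S4.2 fails in a finite preorder $F$ that has a least and a greatest cluster \cite[Chapter 5]{CZ97}. Here a cluster is a class of mutually accessible elements. It suffices to construct a bounded morphism from the cone $P=\{p\in\M_d:p\ge0\}$ onto $F$, that is, a monotone surjection $\mu$ such that every element above $\mu(p)$ is $\mu(q)$ for some $q\ge p$.

\step{Points as intervals.}
With $p=(t,x_1,\dots,x_d)$ we associate the polynomial
$$h_p(s)=(1+s^2)\,t-(1-s^2)\,x_1-2s\,x_2,$$
which depends linearly on $p$. Since $(1-s^2)^2+(2s)^2=(1+s^2)^2$, the Cauchy--Schwarz inequality gives $h_p\ge0$ for $p\in P$. For such $p$, the coefficient $t+x_1$ of $s^2$ is non-negative as well. Hence
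$$O(p)=\{s\in\R: s^2+h_p(s)<1\}$$
is an open interval, possibly empty. Moreover, $O(0)=(-1,1)$, and $p\le q$ implies $O(q)\subseteq O(p)$.

Apply Lemma \ref{lem:shuffle} to the least element of the poset of clusters of $F$ and to $I=(-1,1)$. Let $\pi(p)$ be the least cluster in $f(O(p))$ if $O(p)\ne\emptyset$, and the greatest cluster of $F$ otherwise. The map $\pi$ is monotone, and $\pi(0)$ is the least cluster of $F$.

\step{Reaching every later cluster.}
We show that, for every cluster $C\ge\pi(p)$, infinitely many $q\ge p$ satisfy $\pi(q)=C$. If $C$ is the greatest cluster, take $q=p+(k,0,\dots,0)$ with $k\ge1$, for which $O(q)$ is empty.

Otherwise $O(p)$ is non-empty. By Lemma \ref{lem:shuffle}, it contains an irrational $s$ with $f(s)=C$, and $s$ lies in an open interval $J$ with $f(J)={\uparrow}C$. By Dirichlet's approximation theorem, there are integers $a$ and $b$, with $b>0$ arbitrarily large, such that $|bs-a|<1/b$. The vector
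$$z=(a^2+b^2,\ b^2-a^2,\ 2ab,\ 0,\dots,0)$$
lies on the light cone, so $q=p+z$ is above $p$. A direct calculation gives $h_z(s')=2(bs'-a)^2$ for all real $s'$. In particular $h_z(s)<2/b^2$, so $s\in O(q)$ for large $b$. On the other hand, every $s'\in O(q)$ satisfies $|bs'-a|<1$, and hence $|s'-s|<2/b$. For all large $b$ we thus have $s\in O(q)\subseteq J$, which gives $\pi(q)=C$.

\step{The bounded morphism.}
Enumerate the countably many pairs $(p,w)\in P\times F$ such that the cluster of $w$ is at least $\pi(p)$. For each pair in turn, choose a point $q\ge p$ with $w\in\pi(q)$ that has not been chosen before, and put $\mu(q)=w$. For every point $q$ that is never chosen, let $\mu(q)$ be any element of $\pi(q)$. The map $\mu$ is monotone because $\pi$ is, and the choices provide the required points above each $p$. The pairs with $p=0$ make $\mu$ surjective.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

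We have determined, in every dimension, whether the Diodorean logic of discrete spacetime is decidable and whether it is recursively axiomatizable. For Goldblatt's frames $\M_d$, the logic does not detect discreteness when $d\ge2$, which includes the physical case $d=3$. For $d=1$ it encodes the halting problem. For the grids $\G_n$, profiles give a polynomial-space procedure when $n=2$, and no recursive axiomatization exists from $n=3$ on.

By \cite{Sha19}, the logics of Theorems \ref{thm:plane} and \ref{thm:grids} nevertheless have the finite model property. Both theorems carry over to tense formulas. They also carry over to the irreflexive versions of the orders, where the reflexive modality is expressed by $\alpha\vee\Diamond\alpha$.

Some questions remain. Theorem \ref{thm:pspace} implies that $\Log(\G_2)$ is recursively axiomatizable, but we do not know whether finitely many axioms suffice. The morphism of Theorem \ref{thm:s42} is built for the reflexive future modality only. For $d\ge2$, it leaves open both the tense logic of $\M_d$ and the modal logic of its irreflexive order.

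\end{document}
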